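\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm-nono}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\setlist[enumerate,1]{label={\rm(\roman*)}}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\title{A Horrocks--Mumford criterion and applications}
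\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rank two vector bundle on $\PP^4$ splits when its middle cohomology module $H^2_*$ vanishes, by a theorem of Mohan Kumar--Peterson--Rao. For the Horrocks--Mumford bundle, this module is a vector space of dimension two. We classify the rank two bundles for which it is a vector space of any dimension or, more generally, is free over an Artinian complete intersection: the indecomposable ones are exactly the twisted pull-backs of the Horrocks--Mumford bundle by finite morphisms. Nothing is assumed about stability, Chern classes, or the other cohomology modules.

The proof rests on a formula, valid for every rank two bundle on $\PP^4$, which computes the length of $\Sym^2H^1_*$ from $H^2_*$. As an application, Hartshorne's conjecture in codimension two holds for subvarieties whose section ring is Buchsbaum.
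\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Horrocks--Mumford~\cite{HM} constructed an indecomposable vector bundle $F$ of rank two on the complex projective space $\PP^4$. Its pull-backs by finite morphisms $\PP^4\to\PP^4$ are indecomposable too. In high dimension, Hartshorne's conjecture~\cite{Ha} predicts that every rank two bundle splits. According to Horrocks~\cite{Ho}, a bundle $E$ on $\PP^n$ splits precisely when the modules $H^i_*(E)=\bigoplus_kH^i(E(k))$ vanish for $0<i<n$. This leads to the problem of classifying the rank two bundles for which some of these modules are small.

Evans--Griffith~\cite{EG} proved that $H^1_*(E)=0$ is enough for splitting in rank two. Mohan Kumar--Peterson--Rao~\cite{KPR} reached the same conclusion from the vanishing of the inner modules $H^i_*(E)$, $2\le i\le n-2$, for $n\ge4$. Further vanishing patterns were excluded by Malaspina--Rao~\cite{MR}. Buchsbaum-type conditions involving $H^1_*$ were studied by Chang~\cite{Ch} and Mohan Kumar--Rao~\cite{KR}. The hypotheses of these splitting results necessarily exclude $F$. In another direction, Decker--Schreyer~\cite{DS} characterized $F$ among the \emph{stable} bundles by its \emph{Chern classes}.

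On $\PP^4$, the first case beyond~\cite{KPR} is that of a non-zero module $H^2_*(E)$ which is annihilated by the linear forms. It does occur, since $H^2_*(F)=\CC^2$. The goal of this article is to settle this case, and to do so in a form which recognizes all the pull-backs of $F$.

We start in Section~\ref{sct:coh} with a relation between $H^1_*$ and $H^2_*$ that holds without any hypothesis. Below, $\ell$ denotes the length, and the symmetric and exterior powers are taken over the homogeneous coordinate ring.

\begin{thm-nono}[\textit{cf.}~Theorem~\ref{thm:length}]
Every rank two vector bundle $E$ on $\PP^4$ satisfies
\[
\ell\big(\Sym^2H^1_*(E)\big)=7\,\ell\big(H^2_*(E)\big)+\ell\big(\Lambda^2H^2_*(E)\big).
\]
\end{thm-nono}

For $H^2_*(E)=0$, this is the rank two case of~\cite{KPR} on $\PP^4$. From that paper we take the idea of forming the exterior square of a complex which represents $E$. We combine it with the second Adams operation of Gillet--Soul\'e~\cite{GS}, in the form used by Walker~\cite{Wa}. The classification is deduced in Section~\ref{sct:crit}.

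\begin{thm-nono}
Let $E$ be an indecomposable rank two vector bundle on $\PP^4$.
\begin{enumerate}
\item {\rm(\textit{cf.}~Theorem~\ref{thm:hm})} The module $H^2_*(E)$ is free over an Artinian complete intersection if and only if $E\cong\varphi^*F(k)$, for a finite morphism $\varphi\colon\PP^4\to\PP^4$ and an integer $k$.
\item {\rm(\textit{cf.}~Corollary~\ref{cor:buchs})} If $H^2_*(E)$ is annihilated by the linear forms, or has length at most five, then $E$ is the Horrocks--Mumford bundle, up to a twist and a change of coordinates.
\end{enumerate}
\end{thm-nono}

Section~\ref{sct:ci} contains the applications to subvarieties of codimension two.

\begin{thm-nono}[\textit{cf.}~Corollary~\ref{cor:ci}]
Let $X\subset\PP^n$, $n\ge6$, be a smooth subvariety of codimension two. If the ring $\bigoplus_kH^0(\cO_X(k))$ is Buchsbaum, then $X$ is a complete intersection.
\end{thm-nono}

The case where this ring is Cohen--Macaulay follows from~\cite{KPR}, and the case where the homogeneous coordinate ring itself is Buchsbaum is due to Chang~\cite{Ch}. Our hypothesis places no condition on $H^1_*(\mathcal I_X)$. We conclude with a partial answer to a question of Koll\'ar and Peskine on limits of complete intersection curves. Neither that question nor Hartshorne's conjecture is settled here in general.

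\section{Cohomology modules of rank two bundles}\label{sct:coh}

\subsection{Background}\label{ssct:background}

We work over $\CC$. The letter $R$ stands for one of the following graded regular rings, where the $x_i$ have degree one and $t$ has degree zero:
\[
\text{(a)}\;\;R=\CC[x_0,\dots,x_4];\qquad\qquad\text{(b)}\;\;R=\CC[[t]][x_0,\dots,x_3].
\]
Case (b) is needed only in Section~\ref{ssct:KP}. Let $\fm$ be the homogeneous maximal ideal, which has height five, and let $U:=\Spec R\setminus\{\fm\}$. By a \emph{bundle} we mean a graded vector bundle $E$ on $U$, and we write $H^i(E):=H^i(U,E)$. In case (a), this is the same as a vector bundle on $\PP^4$ together with its modules $H^i_*$. Degree shifts are omitted when they play no role.

We recall some standard facts; see~\cite{Ho}. One has $H^0(\cO_U)=R$ and $H^i(\cO_U)=0$ for $i=1,2,3$, while $\mathbb I:=H^4(\cO_U)$ is the injective hull of $R/\fm$. For $i=1,2,3$, the module $H^i(E)$ has finite length, and the cup product identifies it with $\Hom(H^{4-i}(E^\vee),\mathbb I)$. The bundle is free (it splits) if and only if these three modules vanish. Line bundles are free, so $E^\vee\cong E$ up to a shift when $E$ has rank two.

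\begin{notation}
From now on, $E$ is a bundle of rank two, $N:=H^1(E)$, and $M:=H^2(E)$.
\end{notation}

Let $P$ be a bounded complex of finitely generated free $R_\fm$-modules. We denote by $\Sym^2P$ and $\Lambda^2P$ the $(+1)$- and $(-1)$-eigencomplexes of the involution $u\otimes v\mapsto(-1)^{|u||v|}v\otimes u$ of $P\otimes P$. If the cohomology of $P$ has finite length, we set $\chi(P):=\sum_i(-1)^i\ell(H^i(P))$.

\begin{thm-nono}[\textit{cf.}~\cite{GS,Wa}]
If the cohomology of $P$ has finite length, then
\[
\chi(\Sym^2P)-\chi(\Lambda^2P)=2^5\chi(P).
\]
\end{thm-nono}

For such a $P$ and any bounded complex $P'$ of finitely generated free modules, one has $\chi(P'\otimes P)=\rank(P')\,\chi(P)$, where $\rank$ is the alternating sum of the ranks. In particular $\chi(P\otimes P)=0$, and therefore
\begin{equation}\label{eq:adams}
\chi(\Lambda^2P)=-16\,\chi(P).
\end{equation}

The Horrocks--Mumford bundle $F$, normalized so that $c_1=-1$ and $c_2=4$, is the cohomology of a monad on $\PP^4$ of the form
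\begin{equation}\label{eq:hm}
\cO(-1)^{5}\lra\Omega^2(2)^{2}\lra\cO^{5}.
\end{equation}
Hence $H^2_*(F)=\CC^2$ is concentrated in degree $-2$, and $H^1(\PP^4,F(k))=0$ for $k<0$. We will use the following two properties.

\begin{thm-nono}[\textit{cf.}~\cite{DS}, resp.~\cite{De}]\leavevmode
\begin{enumerate}
\item Every stable rank two bundle on $\PP^4$ with $c_1=-1$ and $c_2=4$ is the pull-back of $F$ by an automorphism of $\PP^4$.
\item The group of automorphisms $\gamma$ of $\PP^4$ such that $\gamma^*F\cong F$ is finite.
\end{enumerate}
\end{thm-nono}

\subsection{The alternating form}

The cup product and $E\otimes E\to\det E$ define a non-degenerate $R$-bilinear form
\[
\langle\,,\rangle\colon M\times M\lra\mathbb I.
\]
It is alternating, because the cup product is symmetric in even degree and the second map is skew-symmetric.

\begin{lemma}\label{lm:form}\leavevmode
\begin{enumerate}
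\item If $M$ is cyclic, then $M=0$.
\item If $M\ne0$ is generated by two elements, then it is free of rank two over a graded Artinian quotient of $R$.
\item For every $z\in R$, the lengths of $M$, $zM$, and $M/zM$ are even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An alternating bilinear form on a cyclic module vanishes.

(ii) Let $m_1,m_2$ be homogeneous generators, and put $\xi:=\langle m_1,m_2\rangle$. The element $r_1m_1+r_2m_2$ is zero if and only if it is orthogonal to $m_1$ and $m_2$, that is, $r_1\xi=r_2\xi=0$. So $m_1,m_2$ form a basis over $R/\Ann(\xi)$.

(iii) Choose a $\CC$-linear map $\tau\colon\mathbb I\to\CC$ which is non-zero on the socle. Every non-zero submodule of $\mathbb I$ contains the socle, so $\tau\langle\,,\rangle$ is a symplectic form on the vector space $M$. The form $(m,m')\mapsto\tau\langle zm,m'\rangle$ is alternating too, and its rank is $\ell(zM)$.
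\end{proof}

\subsection{The length formula}

\begin{theorem}\label{thm:length}
For every bundle $E$ of rank two, one has
\[
\ell(\Sym^2N)=7\,\ell(M)+\ell(\Lambda^2M).
\]
In particular, $E$ splits if $M=0$.
\end{theorem}

\begin{proof}
We localize at $\fm$ and forget the grading, so $\det E\cong\cO_U$. Complexes with finitely generated total cohomology are represented by bounded complexes of finitely generated free modules, and $P^*$ denotes the dual of $P$. We use the exact sequence
\begin{equation}\label{eq:loc}
\cdots\lra H^i_\fm(P)\lra H^i(P)\lra H^i(U,P)\lra H^{i+1}_\fm(P)\lra\cdots
\end{equation}
and local duality, by which $H^i_\fm(P)$ is the Matlis dual of $H^{5-i}(P^*)$. Passing to a minimal complex, the latter shows that $P$ has a free representative in degrees $\ge s$ if and only if $H^i_\fm(P)=0$ for $i<s+5$.

Consider the truncations
\[
D':=\tau_{\le1}R\Gamma(U,E),\qquad D:=\tau_{\le2}R\Gamma(U,E).
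\]
Both restrict to $E$ on $U$, and there is an exact triangle
\begin{equation}\label{eq:tri}
D'\lra D\lra M[-2].
\end{equation}

\emph{Claim}~1. $D$ has a free representative in degrees $[-1,2]$, and $D^*\cong D'$.

Indeed, \eqref{eq:loc} gives $H^i_\fm(D)=0$ for $i\le3$, and $D$ has no cohomology above degree two. Thus $D^*$ lies in degrees $[-2,1]$, so $H^i_\fm(D^*)=0$ for $i\le2$. By~\eqref{eq:loc}, the natural map $D^*\to R\Gamma(U,E^\vee)$ is bijective on cohomology in degrees $\le1$. Hence $D^*\cong\tau_{\le1}R\Gamma(U,E^\vee)\cong D'$.

Now set $T:=\Lambda^2D$. It restricts to $\cO_U$, and $T^*\cong\Lambda^2D'$.

\emph{Claim}~2. There is an exact triangle $R\to T\to Q$, where the cohomology of $Q$ has finite length and $\chi(Q)=\ell(\Lambda^2M)-\ell(\Sym^2N)$.

The complex $T$ lies in degrees $[-2,4]$, so $H^i_\fm(T)=0$ for $i\le2$. Since $H^i(U,T)=0$ for $i=1,2,3$, the sequence~\eqref{eq:loc} yields
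\[
H^{<0}(T)=0,\qquad H^0(T)=R,\qquad H^1(T)=H^2(T)=0,\qquad H^3(T)\cong H^3_\fm(T).
\]
The last module is the Matlis dual of $H^2(\Lambda^2D')$. By right exactness of the tensor product, $H^2(D'\otimes D')=N\otimes N$ and $H^4(D\otimes D)=M\otimes M$. As $N$ sits in odd degree and $M$ in even degree, we get $H^2(\Lambda^2D')=\Sym^2N$ and $H^4(T)=\Lambda^2M$. This proves the claim.

Let $\psi\colon T^*\to T$ be any morphism which is an isomorphism on $U$. Then $H^0(\psi)$ is the restriction map $H^0(T^*)\to H^0(U,T^*)$ followed by an isomorphism, and the other cohomology modules of $T^*$ and $T$ have finite length. Hence $\chi(\operatorname{cone}\psi)$ does not depend on $\psi$. We compute it for two choices.

First, take the composition $T^*\to R\to T$ of the map in Claim~2 with its dual. Since $R$ has odd dimension, $\chi(Q^*)=-\chi(Q)$. Thus
\[
\chi(\operatorname{cone}\psi)=\chi(Q^*[1])+\chi(Q)=2\chi(Q).
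\]
Second, take the exterior square of the first arrow of~\eqref{eq:tri}. Represent this arrow by a degreewise split injection of free complexes, with quotient $P\simeq M[-2]$. Then $\Lambda^2D/\Lambda^2D'$ is an extension of $\Lambda^2P$ by $D'\otimes P$. By~\eqref{eq:adams},
\[
\chi(\operatorname{cone}\psi)=2\,\ell(M)-16\,\ell(M).
\]
Therefore $\chi(Q)=-7\,\ell(M)$, which is the formula. If $M=0$, it gives $N=0$; then $H^3(E)=0$ by duality, and $E$ splits.
\end{proof}

\section{A criterion for pull-backs of the Horrocks--Mumford bundle}\label{sct:crit}

\subsection{The monad}

The first lemma recalls Horrocks' construction.

\begin{lemma}\label{lm:monad}
Let $g$ be the minimal number of generators of $N$, and let $L_\bullet$ be the minimal free resolution of $M$. Then $E$ is the cohomology of a monad
\begin{equation}\label{eq:monad}
A\lra B\lra A',
\end{equation}
where $A$ and $A'$ are free of rank $g$, and $H^1(B)=H^3(B)=0$. Moreover, $B$ is the direct sum of $\ker(L_2\to L_1)|_U$ and a free bundle.
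\end{lemma}

\begin{proof}
A minimal system of generators of $N$ defines an extension $0\to E\to K\to A'\to0$ with $H^1(K)=0$. Since $H^1(K^\vee)=H^1(E^\vee)\cong N$, there is likewise an extension $0\to K^\vee\to B^\vee\to A^\vee\to0$ with $H^1(B^\vee)=0$. We obtain~\eqref{eq:monad}, with $H^1(B)=H^3(B)=0$ and $H^2(B)=M$.

The module $H^0(B^\vee)$ has depth at least three, so it has a free resolution of length at most two. Its dual is an exact sequence $0\to B\to P_2\to P_1\to P_0\to0$ on $U$. The complex of free modules $P_2\to P_1\to P_0$ has homology $H^1(B)=0$ in the middle and cokernel $H^2(B)=M$. Hence it is the beginning of a free resolution of $M$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{lm:inj}
There is an injective homomorphism of $R$-modules $H^1(\Lambda^2B)\to\Sym^2N$.
\end{lemma}

\begin{proof}
The exterior square of~\eqref{eq:monad} is the complex
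\[
\Sym^2A\lra A\otimes B\lra\Lambda^2B\oplus(A\otimes A')\lra B\otimes A'\lra\Sym^2A',
\]
placed in degrees $-2,\dots,2$. Its only cohomology sheaf is $\det E$, in degree zero. In the hypercohomology spectral sequence, the row $q=1$ reduces to $E_1^{0,1}=H^1(\Lambda^2B)$. No differential arrives at this term, because $E_1^{-2,2}=H^2(\Sym^2A)=0$. The only one leaving it is
\[
d_2\colon H^1(\Lambda^2B)\lra E_2^{2,0}=\coker\big(H^0(B)\otimes A'\to\Sym^2A'\big)=\Sym^2N.
\]
Here we used $N=\coker(H^0(B)\to A')$. Since $H^1(\det E)=0$, this differential is injective.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:hm}
Let $f_0,\dots,f_4\in\fm$ be a homogeneous regular sequence, $J$ the ideal it generates, and $G:=R/J$. Suppose that $M$ is a non-zero free $G$-module. Then the following statements hold:
\begin{enumerate}
\item The $f_i$ have the same degree. In particular, case {\rm(b)} does not occur.
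\item $E\cong\varphi^*F(k)$ for some $k$, where $\varphi\colon\PP^4\to\PP^4$ is defined by a basis of the span of the $f_i$.
\end{enumerate}
Conversely, for every finite morphism $\varphi=(f_0:\dots:f_4)$, the module $H^2_*(\varphi^*F)$ is free of rank two over $G$.
\end{theorem}

\begin{proof}
Let $V$ be the vector space with basis $z_0,\dots,z_4$. The homomorphism $\Sym V\to R$, $z_i\mapsto f_i$, is flat at $\fm$, and $J$ is $\fm$-primary. Hence the formation of $H^1,H^2,H^3$ commutes with the pull-back $f^*$ from $\mathbb A^5\setminus\{0\}$ to $U$. This proves the converse.

For the direct statement, we grade $V$ by $\deg z_i:=\deg f_i$. Write $M=G\otimes W$, where $W$ is a graded vector space of dimension $\mu>0$. Let $\partial(f)=\sum_if_i\partial_i$ be the differential of the Koszul complex $\Lambda^\bullet V\otimes R$, and put
\[
\cV:=\ker\big(\Lambda^2V\otimes\cO_U\to V\otimes\cO_U\big).
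\]
This is the pull-back of the rank six bundle on $\mathbb A^5\setminus\{0\}$ determined by $\Omega^2_{\PP^4}$. By Lemma~\ref{lm:monad}, $B=(\cV\otimes W)\oplus L$, with $L$ free.

\emph{Claim}~1. We have $\mu=2$, $g=5$, $L=0$, and $J\cdot\Sym^2N=0$.

On $\PP^4$, the bundle $\Lambda^2(\Omega^2)$ is a twist of the bundle of trace-free endomorphisms of $\Omega^1$. The Euler sequence tensored by $\Omega^1$ shows that $H^1_*(\Lambda^2(\Omega^2))$ is five-dimensional and concentrated in one degree. Thus $H^1(\Lambda^2\cV)\cong G^5$. Now $\Lambda^2\cV\otimes\Sym^2W$ is a direct summand of $\Lambda^2B$, so Lemma~\ref{lm:inj} gives an injection
\begin{equation}\label{eq:inj}
G^{\,5\mu(\mu+1)/2}\lra\Sym^2N.
\end{equation}
We compare the lengths by means of Theorem~\ref{thm:length} and divide by $\ell(G)$:
\[
\frac{5\mu(\mu+1)}2\le7\mu+\frac{\mu(\mu-1)}2.
\]
This means $\mu\le2$, and $\mu=1$ is excluded by Lemma~\ref{lm:form}(i). For $\mu=2$, both sides equal $15$, so~\eqref{eq:inj} is an isomorphism $G^{15}\cong\Sym^2N$. Counting minimal generators, we find $g(g+1)/2=15$, that is, $g=5$. Finally $\rank B=2g+2=12$, so $L=0$.

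By the exactness and self-duality of the Koszul complex, $H^0(\cV)$ is generated by $\Lambda^3V$, and $H^0(\cV^\vee)$ by $\Lambda^2V^\vee$. So the arrows of~\eqref{eq:monad} are induced by homogeneous homomorphisms of free modules
\[
\alpha\colon A\lra\Lambda^3V\otimes W\otimes R,\qquad\beta\colon\Lambda^2V\otimes W\otimes R\lra A',\qquad\beta\,\partial(f)\,\alpha=0.
\]
Denote by $a,b,\bar A,\bar A'$ the reductions of $\alpha,\beta,A,A'$ modulo $\fm$. The $f_i$ form a basis of $J/\fm J$, so $b\,\partial_i\,a=0$ for all $i$. We obtain a complex on the ordinary projective space $\PP^4$ with coordinates $z_0,\dots,z_4$:
\begin{equation}\label{eq:lin}
\bar A\otimes\cO(-1)\xrightarrow{\;\partial(z)a\;}\Omega^2(2)\otimes W\xrightarrow{\;\;b\;\;}\bar A'\otimes\cO.
\end{equation}

\emph{Claim}~2. The complex~\eqref{eq:lin} is a monad. Its cohomology $E_0$ is the pull-back of $F$ by an automorphism of $\PP^4$.

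The module $N$ is the cokernel of $\beta\,\partial(f)$. Hence $\Sym^2N$ is the cokernel of the induced map
\[
\Lambda^3V\otimes W\otimes A'\lra\Sym^2A'.
\]
Its image is contained in $J\cdot\Sym^2A'$, and Claim~1 says that the two are equal. We reduce modulo $\fm J\cdot\Sym^2A'$ and identify $J/\fm J$ with $V$. It follows that the map
\[
\Lambda^3V\otimes W\otimes\bar A'\lra V\otimes\Sym^2\bar A'
\]
induced by $b\,\partial(z)$ is surjective. In other words, the symmetric square of the $\Sym V$-module $\coker(b\,\partial(z))$ is annihilated by $V$. So this cokernel is supported at the origin, and the second arrow of~\eqref{eq:lin} is surjective. The same reasoning applies to $H^1(E^\vee)\cong N$, which is the cokernel of the transpose of $\partial(f)\,\alpha$. It shows that the first arrow is injective on every fibre.

The terms of~\eqref{eq:lin} are those of~\eqref{eq:hm}, so $E_0$ has rank two, $c_1=-1$, and $c_2=4$. Since $\Omega^2(2)$ has no sections, neither has $E_0$. Thus $E_0$ is stable, and the theorem of Decker--Schreyer proves the claim.

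It remains to use the grading. The spaces $V,W,\bar A,\bar A'$ are graded, and $a,b$ are homogeneous. So~\eqref{eq:lin} is equivariant for the action of $\CC^*$ on $\PP^4$ with weights $\deg f_i$. The symmetry group of $E_0$ is finite, hence this action is trivial: the degrees of the $f_i$ are equal. In case (b), the $\fm$-primary ideal $J$ needs a generator of degree zero and one of positive degree. This proves (i).

As $\CC^*$ acts trivially on $\PP^4$, the monad~\eqref{eq:lin} is the direct sum of its weight components. Since $E_0$ is indecomposable, all of them but one are exact sequences
\[
0\lra\cO(-1)^{p}\lra\Omega^2(2)^{q}\lra\cO^{r}\lra0.
\]
Twisting by $\cO(-2)$ and taking $H^2$ gives $q=0$, so these components vanish. Therefore each of $V,W,\bar A,\bar A'$ is concentrated in a single degree. Consequently, all the entries of $\alpha$ have the same degree, which is zero because $a\ne0$. The same holds for $\beta$. Thus $\alpha=a$ and $\beta=b$, and~\eqref{eq:monad} is a twist of the pull-back of~\eqref{eq:lin} by $f$. This proves (ii).
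\end{proof}

\subsection{Small middle cohomology}

\begin{corollary}\label{cor:buchs}
Let $E$ be a rank two bundle on $\PP^4$, and $M=H^2_*(E)$. Suppose that either $\fm M=0$ or $\ell(M)\le5$. Then $E$ splits, or it is a twist of $F$ after a change of coordinates.
\end{corollary}

\begin{proof}
If $M=0$, we apply Theorem~\ref{thm:length}. If $M\ne0$ and $\fm M=0$, we apply Theorem~\ref{thm:hm} with $f_i=x_i$.

It remains to exclude the case where $\ell(M)\le5$ and $\fm M\ne0$. By Lemma~\ref{lm:form}(iii), we have $\ell(M)\le4$ and $\ell(\fm M)\ge2$, so $M$ is generated by two elements. By Lemma~\ref{lm:form}(ii), it is free over a graded quotient of $R$ of length two. Such a quotient is a complete intersection of degrees $(1,1,1,1,2)$, which contradicts Theorem~\ref{thm:hm}(i).
\end{proof}

\section{Splitting and complete intersections}\label{sct:ci}

\begin{theorem}\label{thm:split}
Let $E$ be a rank two vector bundle on $\PP^n$, $n\ge5$. Suppose that, for one linear subspace $\PP^4\subset\PP^n$, the module $H^2_*(E|_{\PP^4})$ is annihilated by the linear forms or has length at most five. Then $E$ splits.
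\end{theorem}

\begin{proof}
A bundle splits if its restriction to a plane does, see~\cite{Ho}. So, by Corollary~\ref{cor:buchs}, it suffices to show that $F$ does not extend to $\PP^5$. This fact is due to Decker--Schreyer~\cite{DS}; we include a short proof based on Theorem~\ref{thm:hm}.

Suppose that $E$ is a bundle on $\PP^5$ whose restriction to the hyperplane $\{h=0\}$ is $F$. Then $H^2_*(E)/hH^2_*(E)$ embeds into $H^2_*(F)$. Thus $H^2_*(E)$ is generated over $\CC[h]$ by its component of degree $-2$. By Serre duality, $H^3(E(k))$ is dual to $H^2(E(-k-5))$. We obtain the exact sequence
\[
0\lra H^2(E(-2))\lra\CC^2\lra H^3(E(-3))\lra0,
\]
whose outer terms are dual to each other, hence one-dimensional. Therefore $H^2_*(E)\cong\CC[h]/(h^m)$ as a $\CC[h]$-module, and the same holds for its dual $H^3_*(E)$. Moreover $m\ge2$, because $H^1(F(-1))=0$.

Since $H^2(E(-1))$ is one-dimensional, some non-zero linear form $h'$ annihilates $H^2_*(E)$, and hence also $H^3_*(E)$. Let $M$ be the middle cohomology of the restriction of $E$ to $\{h'=0\}$. It is an extension of $H^3_*(E)$ by $H^2_*(E)$, so $\ell(M)=2m$ and $\ell(M/hM)\le2$. By Lemma~\ref{lm:form}(ii), $M$ is free of rank two over a graded ring $G$, with $\ell(G)=m$ and $G/hG=\CC$. Then $G=\CC[h]/(h^m)$ is a complete intersection of degrees $(1,1,1,1,m)$. This contradicts Theorem~\ref{thm:hm}(i).
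\end{proof}

Recall that a smooth subvariety $X\subset\PP^n$ is \emph{subcanonical} if $\omega_X\cong\cO_X(e)$ for some $e$. In codimension two, this is automatic for $n\ge6$, by the Barth--Larsen theorem (\textit{cf.}~\cite{Ha}).

\begin{corollary}\label{cor:ci}
Let $X\subset\PP^n$, $n\ge4$, be a smooth, subcanonical subvariety of codimension two, whose section ring $\bigoplus_kH^0(\cO_X(k))$ is Buchsbaum. Then either $X$ is a complete intersection, or $n=4$ and, in suitable coordinates, $X$ is the zero locus of a section of a twist of $F$.
\end{corollary}

\begin{proof}
Serre's construction gives a rank two bundle $E$ and an exact sequence
\[
0\lra\cO\lra E\lra\mathcal I_X(e+n+1)\lra0.
\]
For the section $Y$ of $X$ by a general $\PP^4$, it identifies $H^2_*(E|_{\PP^4})$ with $H^1_*(\cO_Y)$, up to a shift. The latter is the second local cohomology module of the quotient of the section ring by $n-4$ general linear forms. This quotient is a three-dimensional Buchsbaum ring, so that module is annihilated by the maximal ideal; see~\cite{SV}. We conclude by Corollary~\ref{cor:buchs} and Theorem~\ref{thm:split}.
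\end{proof}

\subsection{A remark on a question of Koll\'ar and Peskine}\label{ssct:KP}

\begin{question}[\textit{cf.}~{\cite[p.~278]{BC}}, \cite{SK}]
Let $\cC\subset\PP^3\times\Spec\CC[[t]]$ be a smooth family of curves whose generic fibre $C_\eta$ is a complete intersection. Is the special fibre $C_0$ a complete intersection?
\end{question}

In positive characteristic, Mohan Kumar~\cite{MK} showed that the answer is negative. Our results restrict the possible complex counterexamples. Consider the total jump
\[
j:=\sum_{k\in\mathbb Z}\big(h^0(\cO_{C_0}(k))-h^0(\cO_{C_\eta}(k))\big).
\]

\begin{corollary}\label{cor:KP}
The number $j$ is even. If $j\le3$, then $C_0$ is a complete intersection.
\end{corollary}

\begin{proof}
Let $R$ be as in case (b), and let $I\subset R$ be the homogeneous ideal of $\cC$. As $C_0$ is integral, the isomorphism $\omega_{C_\eta}\cong\cO_{C_\eta}(e)$ implies that the relative canonical bundle is $\cO_\cC(e)$. Serre's construction gives a rank two vector bundle on $\Proj R$ which splits on the generic fibre. Its module $\Gamma$ of twisted sections fits into
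\[
0\lra R\lra\Gamma\lra I(e+4)\lra0.
\]
This module is free after inverting $t$, and locally free after inverting any $x_i$. So it defines a bundle $E$ on $U$.

Let $S$ and $S_0$ be the section rings of $\cC$ and $C_0$. The cokernel of $R/I\to S$ has finite length, because $C_\eta$ is projectively normal. Hence, up to a shift,
\[
M=H^3_\fm(\Gamma)=H^3_\fm(I)=H^2_\fm(R/I)=H^2_\fm(S).
\]
The ring $S_0$ has depth two, and $S/tS\subset S_0$ has colength $j$. Thus $S$ has depth at least two, and $H^1_\fm(S/tS)$ has length $j$. The latter module is then the kernel of $t$ on $M$, so $\ell(M/tM)=j$. By Lemma~\ref{lm:form}(iii), $j$ is even.

If $j=0$, then $M=0$. So $E$ splits by Theorem~\ref{thm:length}, and $C_0$ is a complete intersection. If $j=2$, then Lemma~\ref{lm:form}(ii) shows that $M$ is free over a graded quotient $G$ of $R$ with $G/tG=\CC$. Hence $G=R/(x_0,\dots,x_3,t^m)$ for some $m$, which is impossible by Theorem~\ref{thm:hm}(i).
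\end{proof}

\end{document}
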